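\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}\newcommand{\D}{\mathcal D}
\newcommand{\Gap}{\operatorname{Gap}}\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\kick}{\operatorname{kick}}\newcommand{\unkick}{\operatorname{unkick}}
\newcommand{\inn}{\mathrm{in}}\newcommand{\out}{\mathrm{out}}

\title{\textbf{Fictitious Play Attains Every Slow Rate,\\ and Karlin's Rate Is Undecidable}}
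\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the slow convergence rates of fictitious play in two-player zero-sum games. The duality gap multiplied by the number $t$ of rounds is nondecreasing, and by Robinson's theorem it is $O(t^{1-\epsilon})$ for some $\epsilon>0$. We show that from Karlin's conjectured level $t^{1/2}$ upward there is no other constraint. Up to constant rescaling of both axes, every such function occurs in a symmetric game with no ties after the first round. We also show that, for integer payoff matrices of one fixed size, it is undecidable, and in fact $\Sigma^0_2$-complete, whether the gap is $O(t^{-1/2})$. The characterization of Karlin's rate that \citet*{alw2026} leave open therefore cannot be effective. Both results come from a construction in which zero-sum fictitious play executes a reversible program that starts and stops copies of their slow game.
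\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In fictitious play, proposed by \citet{brown1951}, each player of a repeated game responds optimally to the frequencies of the opponent's earlier actions. \citet{robinson1951} showed that these frequencies approach equilibrium in every finite zero-sum game. \citet{shapiro1958} extracted from her proof a polynomial rate whose exponent deteriorates with the size of the game. \citet{karlin1959} conjectured that the true rate is always $O(t^{-1/2})$.

The conjecture is false. \citet{dp2014} refuted it with adversarially broken ties, and \citet{wang2025} gave a game with rate $\Theta(t^{-1/3})$ and no ties after the first round. Most recently, \citet*{alw2026} obtained the rate $\Theta(t^{-1/k})$ without ties for every integer $k\ge2$. On the other side, Karlin's rate holds for diagonal games with fixed tie-breaking \citep*{alaiw2021} and for symmetric play in generalized rock-paper-scissors \citep*{lpsw2025}.

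Two basic questions remain. Which rates can occur? And which games have Karlin's rate? All of the counterexamples above have an exponent of the form $1/k$, so one might hope that each game has an integer order which can be read from its payoffs. \citet*{alw2026} ask which structural properties ensure Karlin's rate, and they leave a general characterization open.

This paper answers the first question for all rates at least as slow as Karlin's: every behavior permitted by two known constraints occurs. It answers the second in the negative: neither an algorithm nor a finite system of polynomial conditions recognizes the games with Karlin's rate. The reason is that fictitious play can carry out arbitrary computations even in a zero-sum game, and can use their output to set its own speed of convergence.

\subsection{Fictitious play and the cumulative gap}

Let $A\in\R^{m_1\times m_2}$, with the row player maximizing. The count vectors start at $x_0=0$ and $y_0=0$. In round $t\ge0$ the players simultaneously choose
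\[
 i_t\in\arg\max_i (Ay_t)_i,\qquad j_t\in\arg\min_j (A^\top x_t)_j,
\]
and set $x_{t+1}=x_t+e_{i_t}$ and $y_{t+1}=y_t+e_{j_t}$. The \emph{cumulative gap} and the \emph{duality gap} are
\[
 \Reg(t)=\max_i(Ay_t)_i-\min_j(A^\top x_t)_j,\qquad \Gap(t)=\Reg(t)/t .
\]
Karlin's rate is the bound $\Reg(t)=O(t^{1/2})$. Every trajectory, under any tie-breaking, obeys two constraints.
\begin{enumerate}[label=(C\arabic*)]
\item $\Reg$ is nondecreasing, since $\Reg(t+1)\ge(Ay_{t+1})_{i_t}-(A^\top x_{t+1})_{j_t}=\Reg(t)$.
\item $\Reg(t)=O(t^{1-\epsilon})$ for some $\epsilon>0$ \citep{robinson1951,shapiro1958}.
\end{enumerate}

Call a skew-symmetric matrix a \emph{strict game} if, after both players use its first action in round $0$, all later best responses are unique. Statements about a strict game refer to this trajectory, which is the one produced by lexicographic tie-breaking. For other games we use lexicographic tie-breaking unless stated otherwise.

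We write $f\asymp g$ for $f=\Theta(g)$. For nondecreasing functions we write $f\approx g$ if there is an integer $C$ with $f(t)\le Cg(Ct)$ and $g(t)\le Cf(Ct)$ for all large integers $t$, as is customary for growth functions of groups. If $f(2t)=O(f(t))$, then $f\approx g$ is equivalent to $f\asymp g$.

\subsection{Main results}

Our first theorem places all rates between $t^{-1/2}$ and $t^{-1/k}$ on a single line segment of games.

\begin{theorem}[Every slow rate]\label{thm:rates}
For every integer $k\ge3$ there are skew-symmetric integer matrices $U_k,V_k$ of the same size with the following property. For every nondecreasing $f:[1,\infty)\to(0,\infty)$ with $f(t)=\Omega(t^{1/2})$ and $f(t)=O(t^{1-1/k})$, there is $\xi\in[0,1/3]$ such that $U_k+\xi V_k$ is a strict game with $\Reg\approx f$.
\end{theorem}

Together with (C1) and (C2), this gives a classification.

\begin{corollary}[Classification]\label{cor:class}
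Let $f:[1,\infty)\to(0,\infty)$ satisfy $f(t)=\Omega(t^{1/2})$ and be nondecreasing, as every cumulative gap is. Some fictitious-play trajectory in some finite zero-sum game has $\Reg\approx f$ if and only if $f(t)=O(t^{1-\epsilon})$ for some $\epsilon>0$. The game can then be taken to be strict.
\end{corollary}

For example, the duality gap can be $\Theta(t^{-1/\pi})$ or $\Theta(t^{-1/2}\log\log t)$. It can also move back and forth between $t^{-1/2}$ and $t^{-1/100}$ forever, so that it has no exponent at all.

Our second theorem concerns integer games. Let $W_\nu$ denote the $\nu$th recursively enumerable set.

\begin{theorem}[Karlin's rate is undecidable]\label{thm:undec}
For every integer $k\ge3$ there is a computable sequence of strict integer games $A^{(0)},A^{(1)},\ldots$, which have the same size and differ only in their first row and column, such that in $A^{(\nu)}$:
\begin{enumerate}[label=\textup{(\roman*)}]
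\item if $W_\nu$ is finite, then $\Gap(t)=\Theta(t^{-1/2})$;
\item if $W_\nu$ is infinite, then $\limsup_{t\to\infty}t^{1/k}\Gap(t)>0$.
\end{enumerate}
Consequently, for some fixed $n$, the set of $n\times n$ skew-symmetric integer games with Karlin's rate is $\Sigma^0_2$-complete.
\end{theorem}

Thus neither this set nor its complement is recursively enumerable. Any sound system of finitely checkable certificates for Karlin's rate misses some games that have it, and the same holds for certificates of its failure. Conditions with arbitrary real coefficients do not help either.

\begin{corollary}[No algebraic criterion]\label{cor:semialg}
For some $n$, the set of real $n\times n$ games with Karlin's rate is not semialgebraic.
\end{corollary}

Theorem~\ref{thm:rates} needs a real parameter because there are uncountably many rates. For integer games we determine the possible exponents up to $1/2$ exactly. A real number is \emph{limit computable} if it is the limit of a computable sequence of rationals.

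\begin{theorem}[Exponents of integer games]\label{thm:exp}
Let $\alpha\in(0,1/2]$. There is a strict integer game with $\Gap(t)=t^{-\alpha+o(1)}$ if and only if $\alpha$ is limit computable. If $\alpha$ is rational, there is one with $\Gap(t)=\Theta(t^{-\alpha})$.
\end{theorem}

\begin{remark}[Scope]
We use the main theorem of \citet*{alw2026} as a black box, and we do not use its proof. Our games are large and rely on exact linear relations among their entries. We make no claim about perturbed games, and the results do not exclude further sufficient conditions for Karlin's rate.
\end{remark}

\paragraph{Open questions.}
Does Theorem~\ref{thm:undec} hold for games with a unique equilibrium? What is the smallest size at which Karlin's rate is undecidable? We also leave open the classification of rates faster than $t^{-1/2}$, and the corresponding questions for alternating updates.

\subsection{Related work}

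\paragraph{Fictitious play in zero-sum games.}
The closest works are \citet{wang2025} and \citet*{alw2026}. Both run a smaller game for long stretches inside a larger one, and both produce the initial scores with an action that is played once. We borrow these two ideas. Their trajectories follow polynomial schedules, whereas ours follow the output of a program. The cycle that drives the program is a generalized rock-paper-scissors game as in \citet*{lpsw2025}. Other limitations of zero-sum fictitious play are known: an equilibrium action may first be played after exponentially many rounds \citep*{bfh2013}, and the empirical strategies need not converge to a point \citep{moon2026}.

\paragraph{Computation by learning dynamics.}
\citet*{afp2022} proved that the continuous-time replicator dynamics is Turing complete on matrix games, and \citet{hirota2026} obtained noncomputable basin probabilities for it. Those works do not impose the zero-sum condition, and they concern which states are reached. In our setting convergence to the equilibrium set is guaranteed, and the computation has to respect skew-symmetry.

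\paragraph{Tools.}
Our description of actions by affine forms and brackets is a discrete version of the Hamiltonian view of zero-sum fictitious play \citep{vanstrien2011,ostrovski2011}. Uncomputing intermediate results and keeping a history register are due to \citet{bennett1973}. We use the universality of counter machines \citep{minsky1967}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} describes the construction informally and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:main} derives all the results from one realization theorem. Sections~\ref{sec:carrier}--\ref{sec:switch} prove that theorem.

\section{Overview of the construction}\label{sec:overview}

In a skew-symmetric game, fictitious play repeatedly adds to a score vector the payoff column of its largest coordinate. The largest score, called the height $H$, is half the cumulative gap. We control $H$ with four components.

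\paragraph{1. A carrier that visits gates in order.}
A long rock-paper-scissors cycle, the \emph{carrier}, takes $\Theta(H)$ rounds per revolution. Between two consecutive carrier actions we insert a \emph{gate}: a set of actions whose scores are the average of the two carrier scores plus affine functions of some data. A gate is played only around the handoff between its two neighbors, for a number of rounds determined by the data. So each revolution applies a fixed list of operations to the data, provided the data stay below a small constant times $H$. This constant does not depend on the length of the list.

\paragraph{2. Arithmetic despite skew-symmetry.}
If one action affects the score of another, then the second affects the score of the first. As a result, a gate that reads a register also disturbs a companion coordinate, its \emph{shadow}. An action cannot be played a negative number of times, so the disturbance cannot simply be subtracted. We undo it by going forward around a rotation of order six. A gate with two competing actions supplies conditional branching. Together these let one revolution perform one step of a reversible program.

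\paragraph{3. A switch for a slow game.}
The data also contain copies of a \emph{parent} game with rate $t^{-1/k}$. When a gate runs a copy, the copy's gain in height passes to the carrier. After $n$ such revolutions the total gain is $\Theta(n^{k-1})$, while an idle revolution gains only $O(1)$. Running a copy leaves a large disturbance in the shadow of the variable that turned it on, and the program does not know its size. We therefore run two identical copies whose disturbances cancel.

\paragraph{4. A staircase.}
The program has two moves. A \emph{raise} runs the copies until the height has grown by a constant factor. A \emph{wait} idles until the elapsed time has grown by a constant factor. The graph of $\log H$ against $\log t$ is then a staircase of our choice between the slopes $1/2$ and $1-1/k$. Reading the moves from the digits of a real payoff gives Theorem~\ref{thm:rates}. Taking them from a counter machine gives Theorem~\ref{thm:undec}.

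\section{Technical preliminaries for the construction}\label{sec:prelim}

\subsection{The score process and the parent game}

Given a skew-symmetric $A$ and a vector $u_0$, the \emph{score process} is $u_{t+1}=u_t+Ae_{i_t}$, where $i_t$ maximizes $u_t$. Its \emph{height} is $H_t=\max_i(u_t)_i$. The action played keeps its score, so $H_t$ is nondecreasing. The next lemma is the setup device of \citet{wang2025} and \citet*{alw2026}.

\begin{lemma}[Setup action]\label{lem:setup}
Suppose the score process of $(A,u_0)$ has a unique maximizer at every time. Let $c\ge0$ be such that $u^*=u_0+c\one\ge\one$. Then
\[
 \widehat A=\begin{pmatrix}0&-(u^*)^\top\\ u^*&A\end{pmatrix}
\]
is a strict game with $\Reg(t+1)=2(H_t+c)$.
\end{lemma}
\begin{proof}
While the two count vectors agree, the players have the same best responses and $\Reg$ is twice the largest score. After round $0$ the scores are $(0,u^*)$. The old actions then follow the score process shifted by $c$. Each of their plays lowers the score of the new action, which is therefore never a maximizer again.
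\end{proof}

\begin{theorem}[{\citealp*[Theorem 1.1]{alw2026}}]\label{thm:parent}
For every integer $k\ge2$ there is a strict game with rational entries and $\Gap(t)=\Theta(t^{-1/k})$.
\end{theorem}

From now on fix $k\ge3$. Scale this game to an integer matrix $B$, the \emph{parent}. By its state at \emph{parent time} $S\ge0$ we mean its score vector after $S+1$ rounds. Let $h(S)$ be the largest entry of that vector. Then $h$ is integer-valued and nondecreasing. Also $h(0)\ge1$, since otherwise the first action would be played forever and the gap would be zero. Hence
\begin{equation}\label{eq:h}
 h(S)\asymp(S+1)^{1-1/k}\qquad(S\ge0).
\end{equation}

\subsection{Staircases}

Let
\[
 \D=\{(p,q)\in\Z_{\ge0}^2:\ kp\le q\le(2k-2)p+k\}.
\]
A \emph{staircase} is an infinite path $(p_i,q_i)_{i\ge0}$ in $\D$ that starts at $(0,0)$ and in which each move is a \emph{raise} $(p,q)\to(p+1,q)$ or a \emph{wait} $(p,q)\to(p,q+1)$. We put $\theta_i=1$ if the move from $(p_i,q_i)$ is a raise and $\theta_i=0$ otherwise. A move is \emph{allowed} if it stays in $\D$.

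Some move is always allowed: if waiting is not, then $q=(2k-2)p+k\ge k(p+1)$, so raising is. Every point of $\D$ can be reached from $(0,0)$: a point with $q>kp$ has the predecessor $(p,q-1)$, and a point $(p,kp)$ with $p\ge1$ has the predecessor $(p-1,kp)$.

\subsection{Expressions and generators}

Write $[z]$ for the integer nearest to $z$, and $[z]_+=\max\{[z],0\}$. A \emph{half-integer} is an element of $\frac12+\Z$.

\begin{definition}[Expression]
An \emph{expression} in integer variables is a variable, or is formed from expressions $F_1,\ldots,F_l$ by one of the operations
\[
 [\ell(F_1,\ldots,F_l)],\qquad [\ell(F_1,\ldots,F_l)]_+,\qquad F_1\cdot F_2,
\]
where $\ell$ is an affine function with real coefficients. It is \emph{valid} at an input if, in its evaluation, no half-integer is rounded and every product has $F_1\in\{-1,1\}$ and $F_2\ge1$.
\end{definition}

Integer linear combinations of expressions are expressions. So are
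\[
 \lfloor F/D\rfloor=\bigl[\tfrac FD-\tfrac12+\tfrac1{2D}\bigr]\quad(D\ge1\text{ a fixed integer}),
 \qquad \one\{F\ge1\}=[F]_+-[F-1]_+,
\]
and hence so are Boolean combinations of comparisons. For $\sigma\in\{-1,1\}$ and any $F$ we have $\sigma F=\sigma\cdot([F]_++1)-\sigma\cdot([-F]_++1)$. Thus ``$F$ if $\sigma=1$, and $F'$ otherwise'' is the expression $[(F+F'+\sigma(F-F'))/2]$. These derived operations have rational coefficients and preserve validity.

\begin{definition}[Generator]
A \emph{generator} of a staircase consists of an integer $R\ge2$, integer vectors $g_0,g_1,\ldots$, and maps $\Phi,\Psi,\Theta$ whose coordinates are expressions, such that for all $i\ge0$,
\[
 \Phi(g_i)=g_{i+1},\qquad\Psi(g_{i+1})=g_i,\qquad\Theta(g_i)=\theta_i,\qquad
 \|g_i\|_\infty\le\|g_0\|_\infty+R^i,
\]
and these three evaluations are valid.
\end{definition}

\paragraph{The digit generator.}
Given any staircase, let $\xi=\sum_{i\ge0}\theta_i4^{-i-1}\in[0,1/3]$. Take $R=4$, $g_i=4^i$, and
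\[
 \Phi(g)=4g,\qquad\Psi(g)=\lfloor g/4\rfloor,\qquad\Theta(g)=[4\xi g]-4[\xi g].
\]
The fractional part of $4^i\xi$ is at most $1/3$, so $\Theta$ is valid at $g_i$ and equals $\theta_i$ there.

\paragraph{The machine generator.}
By a \emph{counter machine} we mean a recurrence $c_{i+1}=c_i+\Delta_{\rho(c_i)}$ on integer vectors. The rule number $\rho(c)\in\{0,\ldots,R-1\}$ is determined by finitely many comparisons of coordinates with constants, and the $\Delta_\rho$ are fixed integer vectors. Each rule is labeled ``raise'' or ``wait''. One coordinate can hold a finite control state, so this covers Minsky's machines and finitely many of them running in parallel.

Suppose the labels trace a staircase. Enlarge $R$ so that $R\ge2$ and $R\ge\|\Delta_\rho\|_\infty$ for all $\rho$. Let $g_i=(c_i,\eta_i)$ with $\eta_0=0$, and put
\[
 \Phi(c,\eta)=(c+\Delta_{\rho(c)},\,R\eta+\rho(c)),\qquad
 \Psi(c,\eta)=(c-\Delta_{\eta\bmod R},\,\lfloor\eta/R\rfloor).
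\]
Let $\Theta$ return the label of $\rho(c)$. This is a generator with rational coefficients. The machine itself need not be reversible, because $\eta$ records its history.

\section{Proof of the main theorems}\label{sec:main}

\subsection{The realization theorem}

\begin{theorem}[Realization of staircases]\label{thm:real}
Let a staircase have a generator, and put $b=R^3$. There are a skew-symmetric $A$ and a vector $u_0$ whose score process has unique maximizers and the following property. Its rounds split into consecutive finite nonempty \emph{epochs} $i=0,1,\ldots$ such that, throughout epoch $i$,
\begin{equation}\label{eq:real}
 H_t\asymp b^{(k-1)p_i},\qquad t+1\asymp b^{q_i},
\end{equation}
with constants independent of $i$ and $t$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For fixed $R,\Phi,\Psi,\Theta$ with rational coefficients, $A$ is rational and independent of $g_0$, and $u_0$ is computable from $g_0$ and rational with bounded denominators.
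\item For the digit generator, $A$ and $u_0$ are affine functions of $\xi$ with rational coefficients that depend only on $k$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proofreal}. By Lemma~\ref{lem:setup}, the theorem gives a strict game in which, up to a shift of time by one round, epoch $i$ satisfies
\begin{equation}\label{eq:realgame}
 \Reg(t)\asymp b^{(k-1)p_i},\qquad t\asymp b^{q_i}.
\end{equation}
In case (a) we clear denominators and obtain integer games that depend on $g_0$ only through the first row and column. In case (b) one integer $c$ in Lemma~\ref{lem:setup} serves for all $\xi\in[0,1/3]$. Clearing denominators then gives the family $U_k+\xi V_k$.

\subsection{Every slow rate}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Use the digit generator, so $b=64$. For $q\ge0$ the interval
\[
 I_q=\Bigl[\Bigl\lceil\frac{q+1-k}{2k-2}\Bigr\rceil,\ \Bigl\lfloor\frac qk\Bigr\rfloor\Bigr]
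\]
is nonempty. Indeed it is $\{0\}$ for $q<k$, and otherwise $\lfloor q/k\rfloor\ge(q+1-k)/k\ge(q+1-k)/(2k-2)$. Let $\varphi(q)$ be the point of $I_q$ nearest to $\lfloor\log_bf(b^q)/(k-1)\rfloor$, and put $\varphi(-1)=0$. As the median of three nondecreasing sequences, $\varphi$ is nondecreasing. The two bounds on $f$ say that the number being projected is within $O(1)$ of $I_q$. Hence
\[
 b^{(k-1)\varphi(q)}\asymp f(b^q).
\]
In each row $q$, raise from $(\varphi(q-1),q)$ to $(\varphi(q),q)$ and then wait once. This path stays in $\D$, because $k\varphi(q)\le q\le(2k-2)\varphi(q-1)+k$. For an epoch in row $q\ge1$, \eqref{eq:realgame} gives
\[
 C^{-1}f(b^{q-1})\le\Reg(t)\le Cf(b^q),\qquad t\asymp b^q,
\]
for a constant $C$. Since $f$ is nondecreasing, $\Reg\approx f$.
\end{proof}

\subsection{Undecidability}

We use two policies for extending a path in $\D$. Waiting whenever allowed leads to $q=(2k-2)p+O(1)$, where \eqref{eq:realgame} gives $\Reg(t)\asymp t^{1/2}$. Raising whenever allowed leads to $q=kp+O(1)$, where it gives $\Reg(t)\asymp t^{1-1/k}$.

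\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By universality \citep{minsky1967}, there is a counter machine $\mathcal M$ which, on input $\nu$, runs forever and enters a marked control state once for each element of $W_\nu$. Add two counters holding $q-kp$ and $(2k-2)p+k-q$, so that the machine can test which moves are allowed. The new machine has two modes.

In \emph{normal} mode it advances $\mathcal M$ by one step, and it waits if that is allowed and raises otherwise. When $\mathcal M$ enters the marked state, it changes to \emph{sprint} mode. There it pauses $\mathcal M$ and raises as long as that is allowed. It then waits once and returns to normal mode. Each sprint is finite, and the moves form a staircase for every $\nu$.

Apply Theorem~\ref{thm:real}(a) to the machine generator. If $W_\nu$ is finite, the machine eventually stays in normal mode, so $\Reg(t)\asymp t^{1/2}$. If $W_\nu$ is infinite, the staircase has infinitely many points with $q<k(p+1)$. In those epochs $\Reg(t)\asymp t^{1-1/k}$. This proves (i) and (ii).

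The set $\{\nu:W_\nu\text{ is finite}\}$ is $\Sigma^0_2$-complete \citep{soare1987}, and we have reduced it to Karlin's rate. Conversely, Karlin's rate is the $\Sigma^0_2$ statement $\exists C\,\forall t\ \Reg(t)^2\le Ct$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semialg}]
Consider the set of $\xi$ for which $U_3+\xi V_3$ has Karlin's rate. Any finite part of a staircase can be extended by either of the two policies. So the number $\xi$ encoding any staircase is a limit of points inside this set and of points outside it. There are infinitely many staircases, and they have distinct codes. The set therefore has infinitely many boundary points, whereas a semialgebraic subset of a line has finitely many.
\end{proof}

\subsection{Exponents of integer games}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
If an integer game has exponent $\alpha$, then computable rational approximations to $-\log\Gap(t)/\log t$ converge to $\alpha$. So $\alpha$ is limit computable.

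For the other direction choose $k>1/\alpha$. If $\alpha$ is rational, apply the proof of Theorem~\ref{thm:rates} to $f(t)=t^{1-\alpha}$. Then $\varphi$ is the median of three rounded affine functions with rational coefficients, so its increments are eventually periodic. Hence $\xi$ is rational, and the game can be scaled to an integer game.

Now let $\alpha<1/2$ be limit computable. Put $\gamma=(1-\alpha)/(k-1)$, so that $1/(2k-2)<\gamma<1/k$. Take computable positive integers with $a_l/a'_l\to\gamma$. Let a counter machine repeat a block of $a_l$ raises and $a'_l$ waits. In parallel, it computes $(a_{l+1},a'_{l+1})$ in other counters and then lets $(a_{l+1}+a'_{l+1})^2$ further steps pass. It adopts the new pair at the end of the current block.

The block containing move $i$ has length $O(\sqrt i)$, and each pair is used for finitely many blocks. Hence $p_i/q_i\to\gamma$, and the path lies in $\D$ from some point on. Replace its initial part by a path in $\D$ to that point, stored in the finite control. Theorem~\ref{thm:real}(a) now gives an integer game with $\log\Reg(t)/\log t\to(k-1)\gamma=1-\alpha$.
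\end{proof}

\subsection{Remaining proof map}

It remains to prove Theorem~\ref{thm:real}. Lemma~\ref{lem:carrier} turns a list of gates into a game, and it contains all the best-response comparisons. Lemma~\ref{lem:expr} evaluates expressions with gates. Lemmas~\ref{lem:switch} and~\ref{lem:growth} start and stop the parent. Section~\ref{sec:proofreal} assembles these parts.

\section{Running a list of gates}\label{sec:carrier}

\subsection{Forms, gates, and circuits}

A \emph{data space} is a finite-dimensional real coordinate space with a skew-symmetric matrix $J$. A \emph{form} is an affine function $\lambda$ on it. To \emph{play} $\lambda$ is to add the vector $v_\lambda=J\nabla\lambda$ to the data state $w$. This changes the value of any form $\mu$ by
\[
 \{\mu,\lambda\}=(\nabla\mu)^\top J\nabla\lambda=-\{\lambda,\mu\}.
\]
In particular, playing $\lambda$ does not change $\lambda$.

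\begin{definition}[Gate]
A \emph{gate} is a finite nonempty set $G$ of forms. Its \emph{depth} at $w$ is $\Lambda(w)=\max_{\lambda\in G}\lambda(w)$. To \emph{fire} $G$, let $d$ be the least integer with $d\equiv1\pmod4$ and $d>-2\Lambda(w)$. Then, as long as $d<2\Lambda(w)$ at the current state, play a maximizing form of $G$ and add $4$ to $d$. The firing is \emph{proper} if it terminates, the depth is never a half-integer, and the maximizing form is unique at every play.
\end{definition}

The depth does not decrease during a firing. Let $\Lambda_\inn,\Lambda_\out$ be its first and last values, and let $d_\inn,d_\out$ be those of $d$. The \emph{yield} of the firing is $\Lambda_\out-\Lambda_\inn\ge0$.

A proper firing makes no play if $\Lambda_\inn<1/2$. If $\Lambda_\inn>1/2$, it makes $s=(d_\out-d_\inn)/4\ge1$ plays, and
\begin{equation}\label{eq:inout}
 0<d_\inn+2\Lambda_\inn<4,\qquad0<d_\out-2\Lambda_\out<4,\qquad
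 \bigl|s-\tfrac12(\Lambda_\inn+\Lambda_\out)\bigr|<1 .
\end{equation}
For each positive odd integer $z$, exactly one of $\pm z$ is $1$ modulo $4$. So when the depth stays equal to $\Lambda$, the number of plays is the number of positive odd integers below $2\Lambda$, which is $[\Lambda]_+$.

A \emph{circuit} is a finite list of at least two gates, fired cyclically from an initial state $w_0$. One pass through the list is a \emph{period}.

\subsection{The carrier}

Let the circuit have $L/4$ gates. Attach them, in order, to the indices $0,4,8,\ldots,L-4$ of $\Z/L\Z$. Let $\Omega$ be the $L\times L$ skew-symmetric matrix with $\Omega e_i=4(e_{i+1}-e_{i-1})$. The game has two kinds of actions $a$, each described by a vector $c_a\in\R^L$ and a form $\lambda_a$:
\begin{itemize}
\item for each $i\in\Z/L\Z$, \emph{rail} $i$, with $c_a=e_i$ and $\lambda_a=0$;
\item for each form $\lambda$ of the gate attached to $i$, an action with $c_a=(e_i+e_{i+1})/2$ and $\lambda_a=\lambda$.
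\end{itemize}
Define
\begin{equation}\label{eq:game}
 A_{aa'}=c_a^\top\Omega c_{a'}+\{\lambda_a,\lambda_{a'}\},\qquad u_a=c_a^\top r+\lambda_a(w).
\end{equation}
The matrix $A$ is skew-symmetric. Adding its column $a$ to $u$ amounts to adding $\Omega c_a$ to the vector $r$ of rail scores and $v_{\lambda_a}$ to $w$. Initially $w=w_0$ and $r_0=H_0$, where $H_0$ is a positive multiple of $8$. The other even-indexed rails have score $0$, and the odd-indexed rails have score $-3$.

\begin{lemma}[Carrier]\label{lem:carrier}
Suppose every firing of the circuit is proper. Suppose also that at every state of every firing, including its first and last, all gates of the circuit have depth at most $(H_0+Y)/8$, where $Y$ is the total yield of the earlier firings. Then the score process~\eqref{eq:game} has unique maximizers, and its gate actions are exactly the plays of the circuit.

Its rounds split into consecutive periods. If a period is preceded by $Q$ periods of total yield $Y$, its initial height $H$ satisfies
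\begin{equation}\label{eq:height}
 H_0+Y\le H\le H_0+Y+4LQ .
\end{equation}
The period lasts $\Theta(H)$ rounds, and the height is $\Theta(H)$ throughout it, with constants depending only on $L$.
\end{lemma}

\begin{proof}
A play of rail $i$ adds $4$ to $r_{i+1}$ and subtracts $4$ from $r_{i-1}$. A play of the gate at $i$ adds $2$ to $r_{i+1},r_{i+2}$ and subtracts $2$ from $r_{i-1},r_i$. Hence $r_{i+1}-r_i$ is always odd. If $i$ carries a gate, this difference is always $1$ modulo $4$, since the other gates do not affect $r_i$ or $r_{i+1}$.

\emph{Stage} $i$ runs from the moment rail $i$ becomes the maximizer until rail $i+1$ does. We prove by induction that each stage starts in a state where, with $H$ the current height and $Y$ the yield so far:
\begin{enumerate}[label=(\roman*)]
\item rail $i$ is the unique maximizer, and $H\ge H_0+Y$;
\item $r_{i-1}+r_{i+1}\le H$;
\item $r_j\le0$ for all $j\notin\{i-1,i,i+1\}$.
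\end{enumerate}
This holds initially, since every gate action then has score at most $H_0/2+H_0/8$. Fix a stage that starts in such a state. Its \emph{candidates} are rail $i$, rail $i+1$, and the actions of the gate at $i$ if there is one. In Step 1 we find the plays that occur if only the candidates compete. In Step 2 we check that no other action interferes with those plays.

\smallskip\noindent\textbf{Step 1: the candidates.}
Put $d=r_{i+1}-r_i$ and $\bar r=(r_i+r_{i+1})/2$. The two rails have scores $\bar r-d/2$ and $\bar r+d/2$, and the best action of the gate has score $\bar r+\Lambda$. Each play of rail $i$ or of the gate adds $4$ to $d$.

Suppose there is no gate, or $\Lambda_\inn<1/2$. As $|d|\ge1$, no gate action wins. Rail $i$ is played until $d>0$, and the new height is $H'=H+1$ or $H'=H+3$.

Suppose instead that $\Lambda_\inn>1/2$. By (i), initially $d<-2\Lambda_\inn$, so rail $i$ is played until $d=d_\inn$. From then on $d>-2\Lambda$. So the gate wins as long as $d<2\Lambda$, and rail $i+1$ wins once $d=d_\out$. This is the firing of the gate, and properness excludes ties. During the firing $\bar r$ stays equal to $H+d_\inn/2$, so $H'=H+(d_\inn+d_\out)/2$.

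In either case, by~\eqref{eq:inout} and with yield $0$ when there is no gate,
\begin{equation}\label{eq:gain}
 0<H'-H-(\text{yield of the stage})<4 .
\end{equation}
The action just played keeps its score, so the best candidate always has score at least $H$.

\smallskip\noindent\textbf{Step 2: the other actions stay below $H$.}
All depths are at most $H/8$ during the stage, and $H\ge8$. The score $r_{i-1}$ starts below $H$ and decreases. By~\eqref{eq:inout} the gate is played fewer than $H/8+1$ times, so $r_{i+2}<H/4+2<H$. The remaining rails keep their nonpositive scores.

If $i$ carries a gate, then every other gate lies between two rails outside $\{i-1,\ldots,i+2\}$. Its scores are therefore at most $H/8$. If $i$ carries no gate, then $w$ and $r_{i+2}$ are constant during the stage. The scores of a gate at $i-1$ start below $H$ and decrease. Every other gate lies between a rail of score at most $0$ and a rail of score at most $H+3$. Its scores are at most $(H+3)/2+H/8<H$.

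\smallskip\noindent\textbf{Step 3: the next stage.}
Steps 1 and 2 and~\eqref{eq:gain} give (i) for stage $i+1$. The plays of stage $i$ change neither $r_i+r_{i+2}$ nor $r_{i-1}+r_{i+1}$. The first sum started at most $H\le H'$, which gives (ii). The second is at most $H$, and now $r_{i+1}=H'$. So $r_{i-1}\le0$, which gives (iii).

\smallskip\noindent\textbf{Step 4: heights and durations.}
A period consists of $L$ stages, and summing~\eqref{eq:gain} gives~\eqref{eq:height}. A stage has yield at most $H/8$, so the height grows by a bounded factor in a period. The sum of all rail scores is constant, equal to $H_0-3L/2$, and each is at most $H$ at the start of a stage. So $d\ge-O(H)$ at that time, and the stage lasts $O(H)$ rounds. Finally, take $i\equiv2\pmod4$. Stage $i-1$ has no gate, so $r_{i+1}\le0$ still holds at the start of stage $i$. That stage lasts at least $H/4$ rounds.
\end{proof}

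\section{Computing with gates}\label{sec:program}

A \emph{register} is a pair of data coordinates, its \emph{value} $x$ and its \emph{shadow} $x^*$. We set $\{x,x^*\}=1$, and all their brackets with other coordinates are zero. So playing $x^*$ adds $1$ to $x$, and playing $x$ subtracts $1$ from $x^*$. A register is \emph{clean} if its shadow is zero, and \emph{empty} if its value is also zero. We reserve one register $o$, which is empty between the operations below.

Write $\kick(\lambda)$ for the gate $\{\lambda\}$. If $\lambda(w)$ is not a half-integer, its firing is proper, has yield zero, and acts by
\[
 w\longmapsto w+[\lambda(w)]_+\,v_\lambda .
\]

\subsection{Reversing a kick}

\begin{lemma}[Reverse kick]\label{lem:unkick}
Let $\lambda$ be a form not involving $o$ or $o^*$. There is a list of kicks, denoted $\unkick(\lambda)$, that fires properly and acts by $w\mapsto w-[\lambda(w)]_+v_\lambda$ whenever $o$ is empty and $\lambda(w)$ is not a half-integer.
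\end{lemma}
\begin{proof}
First let $\kappa,\mu$ be forms with $\{\mu,\kappa\}=1$ whose values are not half-integers. Firing $\kick(\kappa)$ and then $\kick(-\kappa)$ gives the map $T_\kappa:w\mapsto w+[\kappa(w)]v_\kappa$. Define $T_\mu$ in the same way. Both maps change $\kappa$ and $\mu$ by integers. On the pair $([\kappa],[\mu])$, the composition $T_\mu T_\kappa$ acts by
\[
 (z_1,z_2)\longmapsto(z_1,z_1+z_2)\longmapsto(-z_2,z_1+z_2),
\]
a linear map of order six. The total displacement under $(T_\mu T_\kappa)^6$ is $n_1v_\kappa+n_2v_\mu$ for some integers $n_1,n_2$. It changes $[\mu]$ by $n_1$ and $[\kappa]$ by $-n_2$, so $n_1=n_2=0$. Thus $(T_\mu T_\kappa)^5T_\mu=T_\kappa^{-1}$. Following this list by $\kick(-\kappa)$ gives the displacement
\[
 -[\kappa]v_\kappa-[-\kappa]_+v_\kappa=-[\kappa]_+v_\kappa .
\]

Apply this with $(\kappa,\mu)=(\lambda+o^*,o)$ and then with $(\kappa,\mu)=(\lambda-o^*,-o)$. Neither application changes $\lambda$ or $o^*=0$. Their displacements are $-[\lambda]_+(v_\lambda\pm v_{o^*})$, with sum $-2[\lambda]_+v_\lambda$. A final $\kick(\lambda)$ completes the list.
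\end{proof}

Let $z$ be a clean register, and let $\ell$ be a form not involving the registers $z$ and $o$, whose value is not a half-integer. Then
\begin{equation}\label{eq:add}
 \kick(\ell\pm z^*)\ \text{ followed by }\ \unkick(\ell)
\end{equation}
adds $\pm[\ell]_+$ to $z$ and changes nothing else. Since $[\ell]=[\ell]_+-[-\ell]_+$, we can also add $\pm[\ell]$ to $z$. The form $\ell$ may involve the shadows of other registers.

\subsection{Evaluating expressions}

\begin{lemma}[Evaluation]\label{lem:expr}
Let $F$ be an expression in the values of some registers, and let $z$ be a different register. There is a list of gates, using finitely many auxiliary registers, with the following property. Suppose all registers are clean and integer-valued, the auxiliary ones are empty, and $F$ is valid. Then the list fires properly, with yield zero, adds $F$ to $z$, and changes nothing else. The same holds with $-F$ in place of $F$.

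Throughout the list, all register coordinates are at most $C(1+X)$ in absolute value. Here $X$ is the largest initial absolute value, and $C$ depends only on the shape of $F$ and a bound on its coefficients.
\end{lemma}
\begin{proof}
Use induction on $F$. Add the arguments of the outermost operation to empty auxiliary registers, perform that operation with target $z$, and subtract the arguments again. Variables and the two rounding operations are handled by~\eqref{eq:add}. It remains to add $\pm\sigma y$ to $z$, where $\sigma\in\{-1,1\}$ and $y\ge1$ are register values.

Take an empty register $a$. Let the \emph{fork} be the gate $\{y-1+a,\ y-1-a\}$ followed by $\unkick(y)$. Suppose the value of $a$ is $\epsilon\in\{-1,1\}$. Plays of this gate change only shadows. So its depth stays equal to $y$, and its unique maximizer $y-1+\epsilon a$ is played $y$ times. This subtracts $\epsilon y$ from $a^*$ and $y$ from $y^*$, and the reverse kick restores $y^*$. The net effect of the fork is to subtract $\epsilon y$ from $a^*$.

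When $a^*$ is an integer, the list
\begin{equation}\label{eq:sign}
 \kick(a^*),\quad\unkick(a^*-1),\quad\kick(-a^*),\quad\unkick(-a^*-1)
\end{equation}
adds the sign of $a^*$ to $a$ and changes nothing else. Now perform these steps:
\[
\begin{array}{l|l}
\text{operation}&(a,a^*)\text{ afterwards}\\\hline
\text{add $\sigma$ to $a$ by \eqref{eq:add}}&(\sigma,0)\\
\text{fork}&(\sigma,-\sigma y)\\
\text{add $\mp a^*=\pm\sigma y$ to $z$ by \eqref{eq:add}}&(\sigma,-\sigma y)\\
\text{apply \eqref{eq:sign} twice}&(-\sigma,-\sigma y)\\
\text{fork}&(-\sigma,0)\\
\text{add $\sigma$ to $a$ by \eqref{eq:add}}&(0,0)
\end{array}
\]
They have the required effect.

Every firing above has constant depth, hence yield zero. If the register coordinates are at most $X'$ in absolute value before a firing, then it makes $O(1+X')$ plays, each with a bounded displacement. The list has fixed length, so the size bound follows.
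\end{proof}

\section{Switching the parent and proof of the realization theorem}\label{sec:switch}

\subsection{The switch}

A \emph{copy} of the parent is a block of data coordinates $\beta_a$, one for each parent action, with $\{\beta_a,\beta_{a'}\}=B_{aa'}$ and zero brackets with all other coordinates. Playing $\beta_a$ adds column $a$ of $B$ to the block. So playing the largest coordinate advances the copy by one unit of parent time.

Given two copies $\beta,\beta'$ and two registers $\tau,y$, the \emph{switch} is the list
\[
 \kick(y-\tau^*),\quad\{\tau+\beta_a\}_a,\quad\kick(2y+\tau^*),\quad\{-\tau+\beta'_a\}_a,\quad\kick(y-\tau^*),
\]
followed by six repetitions of $\unkick(y)$.

\begin{lemma}[Switch]\label{lem:switch}
Suppose both copies are at parent time $S$, the register $\tau$ is empty, and $y$ is clean and integer-valued.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y\ge h(S)$, the switch restores the state and has yield zero.
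\item If $y=0$, it restores all registers and advances both copies to a time $S^+>S$ that depends only on $S$. Its yield is $2(h(S^+)-h(S))$, and
\begin{equation}\label{eq:step}
 \bigl|S^+-S-\tfrac12\bigl(h(S)+h(S^+)\bigr)\bigr|<1 .
\end{equation}
\end{enumerate}
All firings are proper, and the coordinates of $\tau,y,o$ remain $O(y+h(S^+))$ in absolute value.
\end{lemma}
\begin{proof}
All depths are integers. In case (i), the first kick makes $y$ plays and sets $\tau=-y$. The first copy's gate has depth $h(S)-y\le0$ and makes no play. The second kick makes $2y$ plays and sets $\tau=y$, so the second copy's gate makes no play either. The third kick returns $\tau$ to $0$. The three kicks subtract $y+4y+y$ from $y^*$, and the six reverse kicks restore it.

In case (ii), the first kick has depth $0$. The first copy's gate has depth $h(S)\ge1$ and runs the parent, whose maximizers are unique. It terminates after some number $s\ge1$ of plays, because $h$ is sublinear. Now $\tau=0$ and $\tau^*=-s$, so the second kick has negative depth. The second copy's gate sees the same sequence of depths as the first. It therefore makes exactly $s$ plays and returns $\tau^*$ to $0$. The third kick has depth $0$, and the reverse kicks have no net effect. Thus $S^+=S+s$, and~\eqref{eq:step} follows from~\eqref{eq:inout}.

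The size bound follows from these descriptions and, for the reverse kicks, from the last paragraph of the proof of Lemma~\ref{lem:expr}.
\end{proof}

Put $S_0=0$, $S_{n+1}=S_n^+$, and $h_n=h(S_n)$.

\begin{lemma}[Growth of the copies]\label{lem:growth}
We have $h_n\asymp(n+1)^{k-1}$.
\end{lemma}
\begin{proof}
Let $Z_n=S_n+1$. By~\eqref{eq:step} and $Z_{n+1}>Z_n$, we have $h_n/2\le Z_{n+1}-Z_n\le2h_{n+1}$. The upper bound and~\eqref{eq:h} give $Z_{n+1}/Z_n\to1$. Hence $Z_{n+1}-Z_n\asymp Z_n^{1-1/k}$, and the mean value theorem gives $Z_{n+1}^{1/k}-Z_n^{1/k}\asymp1$. So $Z_n\asymp(n+1)^k$, and~\eqref{eq:h} gives the claim.
\end{proof}

\subsection{Proof of the realization theorem}\label{sec:proofreal}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\nu=\|g_0\|_\infty$. We proceed in five steps.

\smallskip\noindent\textbf{Step 1: the schedule.}
For epoch $i$, write $(p,q)=(p_i,q_i)$ and define the positive integers
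\[
 N=b^p,\qquad K=b^{(k-1)p},\qquad M=b^{q-(k-1)p}.
\]
If $\theta_i=1$, the epoch consists of $N$ \emph{active} periods. If $\theta_i=0$, it consists of $M$ \emph{idle} periods. The program state in a period is
\[
 x=(g_i,N,K,M,c),
\]
where $c$ counts the earlier periods of the same epoch.

The next state is given by expressions in $x$. Increase $c$ by one unless it equals the length of the epoch minus one. In that case set $c=0$, apply $\Phi$, and replace $(N,K,M)$ by $(bN,b^{k-1}K,M/b^{k-1})$ after a raise or by $(N,K,bM)$ after a wait.

The previous state is also given by expressions. If $c>0$, decrease $c$. If $c=0$, recover $g_{i-1}$ with $\Psi$ and the previous move with $\Theta$, invert the update of $(N,K,M)$, and set $c$ to the previous epoch's length minus one. We write all divisions as floor divisions, which are exact on the branch that is selected. Epoch $0$ has a single period, so the backward map is evaluated only at states with $i\ge1$. Hence all evaluations are valid.

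Consider a period of epoch $i$ that is preceded by $Q$ periods, of which $n$ are active. Then $\sum_{l<p}b^l\le n<\sum_{l\le p}b^l$, so Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:hn}
 h_n\asymp h_{n+1}\asymp K .
\end{equation}
The upper boundary of $\D$ gives $M\le b^kK$. It also gives $i=p+q\le3(k-1)p+k$, so $R^i\le R^kK$. Summing the lengths of the waits within each column of $\D$, we obtain
\begin{equation}\label{eq:sizes}
 \|x\|_\infty\le\nu+O(K),\qquad
 Q\le\sum_{l\le p}\bigl(b^l+2b^{(k-1)l+k}\bigr)=O(K).
\end{equation}
The constants in~\eqref{eq:hn} and~\eqref{eq:sizes} depend only on $k$, $B$, and $R$. Fix an integer $C_0$ such that always $h_n\le C_0K$.

\smallskip\noindent\textbf{Step 2: the circuit.}
The data consist of registers holding $x$, initially empty registers $x',y,\tau,o$, the auxiliary registers of Lemma~\ref{lem:expr}, and $m$ pairs of copies at parent time $0$. All registers start clean, and $m$ is chosen in Step 3. One period does the following.
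\begin{enumerate}[label=(\arabic*)]
\item Add $(1-\Theta(g_i))\,C_0K$ to $y$. This is an expression in $x$ by case selection.
\item Apply the switch to each of the $m$ pairs in turn.
\item Subtract the same expression from $y$.
\item Add the next state, computed from $x$, to $x'$. Subtract the previous state, computed from $x'$, from $x$. Add $x'$ to $x$, and then subtract $x$ from $x'$.
\end{enumerate}
By Lemmas~\ref{lem:expr} and~\ref{lem:switch} and induction, all firings are proper and the circuit follows the schedule. At the start of a period preceded by $n$ active ones, all registers are clean, those outside $x$ are empty, and every copy is at parent time $S_n$. The total yield so far is
\[
 Y=2m(h_n-h_0).
\]

\smallskip\noindent\textbf{Step 3: the depths.}
Parts (1), (3), and (4) do not depend on $m$, and each switch restores the registers. By the size bounds in Lemmas~\ref{lem:expr} and~\ref{lem:switch}, together with~\eqref{eq:hn} and~\eqref{eq:sizes}, all register coordinates are $O(\nu+h_n)$ in absolute value throughout this period.

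Each form of the circuit is an affine function of the registers, from a finite set independent of $m$, plus at most one coordinate of one copy. That coordinate is at most $h_{n+1}$. So there is an integer $C_1\ge1$, independent of $m$ and $g_0$, such that every gate has depth at most $C_1(\nu+h_n)$ throughout the period. Choose
\[
 m=4C_1,\qquad H_0=8C_1(\nu+h_0).
\]
Then $H_0+Y=8C_1(\nu+h_n)$. Yields are nonnegative, so the hypothesis of Lemma~\ref{lem:carrier} holds at every firing. Let $(A,u_0)$ be given by~\eqref{eq:game}. Its score process has unique maximizers and follows the circuit.

\smallskip\noindent\textbf{Step 4: height and time.}
By~\eqref{eq:height}, \eqref{eq:hn}, and~\eqref{eq:sizes}, the height is $\Theta(K)$ throughout epoch $i$. This is the first claim in~\eqref{eq:real}. Each period of the epoch lasts $\Theta(K)$ rounds. A raise from $(p,q)$ therefore lasts $\Theta(NK)=\Theta(b^{kp})$ rounds, and a wait lasts $\Theta(MK)=\Theta(b^q)$ rounds.

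The staircase has at most one raise from each column and one wait from each row. Since $kp\le q$, the time at the end of epoch $i$ is
\[
 O\Bigl(\sum_{l\le p}b^{kl}+\sum_{l\le q}b^l\Bigr)=O(b^q).
\]
If $q\ge1$, the wait from row $q-1$ is complete before epoch $i$ begins, and it took $\Omega(b^q)$ rounds. Hence $t+1\asymp b^q$ throughout the epoch.

\smallskip\noindent\textbf{Step 5: dependence on the generator.}
The list of gates does not depend on $g_0$. Only the integer vector $w_0$ and the integer $H_0$ do. With~\eqref{eq:game}, this gives (a).

For the digit generator, $\nu=1$, and the coefficients of the expressions are bounded uniformly for $\xi\in[0,1/3]$. So the same $m$ and $H_0$ serve for all staircases. Each form is a fixed rational form plus $\xi$ times a fixed rational multiple of a register value. Register values have zero brackets with each other, so no term in $\xi^2$ occurs in~\eqref{eq:game}. This gives (b).
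\end{proof}

\end{document}
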